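\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On the Hofer growth of area--preserving flows:\\
an elementary proof of the Polterovich--Siburg theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Statement of the results and discussion of the proof}

Throughout this note $(M,\omega)$ is a connected open surface with an area form
of infinite total area. A compactly supported Hamiltonian
$F:[0,1]\times M\to\R$ generates a flow $\varphi_F^t$, whose vector field $X_t$
is given by $\iota_{X_t}\omega=-dF_t$. The Hofer norm of a Hamiltonian
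diffeomorphism $\varphi$ is\footnote{Restricting to time--periodic $F$ changes
nothing, as one sees by reparametrizing time. We use only the formal properties
of the norm: the triangle inequality and the invariance under inversion and
conjugation.}
\[ \|\varphi\|=\inf\Big\{\int_0^1\osc F_t\,dt \;\Big|\;
\varphi_F^1=\varphi\Big\},\qquad \osc=\max-\min . \]
Fix a compactly supported autonomous Hamiltonian $H:M\to\R$, and put
\[ r_H(t)=\|\varphi_H^t\|,\qquad \mu(H)=\lim_{t\to\infty}\frac{r_H(t)}{t}\;. \]
A subset of $M$ is said to be contractible in $M$ when its inclusion is
null--homotopic. Our purpose is to give an elementary proof of the following two
theorems of Polterovich and Siburg \cite{PS}.

\begin{thm}[Dichotomy Theorem]\label{dicho}
The function $r_H$ is bounded when $\{H\neq0\}$ is contractible in $M$. In every
other case $\mu(H)>0$.
\end{thm}

The second theorem identifies the growth rate. With $L$ ranging over the
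embedded non--contractible circles in $M$, set
\[ c_+=c_+(H)=\sup_L\,\min_L H,\qquad c_-=c_-(H)=\inf_L\,\max_L H . \]
If $M$ is simply connected we agree that $c_+=c_-=0$.

\begin{thm}\label{value}
The growth rate is $\mu(H)=c_+(H)-c_-(H)$.
\end{thm}

As in \cite{PS}, both theorems come from the estimate
\begin{equation}\label{main}
t\,(c_+-c_-)\;\le\; r_H(t)\;\le\; t\,(c_+-c_-)+C\qquad(t\ge0),
\end{equation}
in which $C$ depends only on the support of $H$.

The deep half of \eqref{main} is the lower bound. Its proof in \cite{PS}, which
follows \cite{P}, rewrites the norm in terms of Hamiltonian loops, makes $M$
geometrically bounded by a surgery, uses that the Hamiltonian group of $M$ is
simply connected, and applies Floer's intersection theorem to a Lagrangian torus
in a 4--manifold. None of these steps is needed here.

Our argument runs as follows (see Section~\ref{slower}). Suppose that $H=c$ on a
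non--contractible circle $L$, and that $\varphi_F^1=\varphi_H^1$. The covering
space of $M$ associated with $L$ is an open piece of the standard cylinder. There
\emph{every} trajectory of $F$ starting on $L$ has action exactly $c$, because
this is obviously true for $H$. On the other hand, the discretized action is a
quadratic form plus a bounded function, and a saddle point of it shows that
\emph{some} such trajectory has action between $\int\min F_t\,dt$ and
$\int\max F_t\,dt$. Hence $c$ lies between these two integrals, and this gives
the lower bound. The saddle point is found by means of the Brouwer degree.

The upper bound is also proved in full (see Section~\ref{supper}), so that no
theorem of symplectic topology is quoted anywhere. Besides basic analysis and
differential topology we use only the classical facts about surfaces listed in
Section~\ref{stop}.

Let us say what is borrowed. Sections~\ref{stop} and~\ref{supper} condense the
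corresponding parts of \cite{PS}, where the idea of truncating $H$ originates.
At one point \cite{PS} quotes a theorem of Sikorav \cite{S}. We prove the case we
need by the short argument of Khanevsky and Ziltener \cite{KZ}, which builds on
\cite{BK} and on a commutator identity of Burago, Ivanov and Polterovich
\cite{BIP}.

The main simplification lies in Section~\ref{slower}, and its ingredients have a
history as well. Lalonde and McDuff \cite{LM} bounded the Hofer norm on surfaces
from below by passing to a covering space and applying the energy--capacity
inequality. For the cylinder, Monzner and Zapolsky \cite{MZ} expressed $c_\pm$
through symplectic homogenization, and thus through Viterbo's spectral invariants
\cite{V}; see also \cite{MVZ}. Lemma~\ref{chord} below is an estimate familiar
from that theory. Discretizing the action goes back to Chaperon \cite{C} and
Laudenbach--Sikorav \cite{LS} (compare also \cite{RS}), and Lemma~\ref{saddle} is
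a finite--dimensional case of Rabinowitz's saddle point theorem \cite{R}. Our
observation is that the theory of spectral invariants can be bypassed, on every
$M$. Since all the relevant trajectories have the same action, one never has to
select a critical value or prove that it is invariant. It is enough that one
exists in the right interval, and for this the crudest difference scheme will do.

\section{Level circles and the numbers $c_\pm(H)$}\label{stop}

Here we reduce both theorems to \eqref{main}. All circles, discs and subsurfaces
are smoothly embedded. We take the following classical facts for granted (see,
for instance, \cite{E} and \cite[Ch.~8, 9]{H}).
\begin{itemize}
\item A contractible circle in $M$ bounds a closed disc. The group $\pi_1(M)$ is
free, and the universal cover of $M$ is a plane.
\item A pair consisting of an open orientable surface with fundamental group
$\mathbb{Z}$ and a non--contractible circle in it is diffeomorphic to
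$(\Sone\times\R,\Sone\times\{0\})$.
\item The complement of $k$ disjoint closed discs in $M$ is connected. Any two
ordered families of $k$ disjoint closed discs are related by an
orientation--preserving diffeomorphism of $M$.
\end{itemize}

Choose a compact connected subsurface $N\subset M$ whose interior contains
$\supp H$ and, unless $M$ is simply connected, some non--contractible loop. After
adding to $N$ the relatively compact components of $M\setminus N$, we may assume
that there are no such components. Then
\begin{equation}\label{full}
\text{every closed disc $D\subset M$ with $\partial D\subset N$ lies in $N$.}
\end{equation}
Indeed, a component of $M\setminus N$ misses $\partial D$ and cannot be contained
in $D$, so it misses $D$.

\begin{prop}\label{sign}
One always has $c_-\le0\le c_+$.
\end{prop}

\begin{proof}
We may suppose that $M$ is not simply connected. Let $L$ be a boundary circle of
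$N$. If $L$ bounded a disc, then by \eqref{full} this disc would be an open and
closed subset of $N$, hence all of $N$. But $N$ contains a non--contractible
loop. So $L$ is a non--contractible circle on which $H$ vanishes.
\end{proof}

\begin{prop}\label{fill}
Let $Z\subset N$ be a compact subsurface, possibly disconnected, all of whose
boundary circles are contractible in $M$. Then $Z\subset X\subset N$ for some
finite union $X$ of disjoint closed discs.
\end{prop}

\begin{proof}
The circles of $\partial Z$ bound discs, which lie in $N$ by \eqref{full}. Any
two of these discs are nested or disjoint. Otherwise each would contain the
boundary of the other, and their union would be open and compact, which is
impossible in $M$. Let $X$ be the union of the maximal discs. The connected set
$M\setminus X$ misses $\partial Z$ and is not contained in $Z$. Therefore it
misses $Z$.
\end{proof}

\begin{prop}\label{cont}
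The set $\{H\ne0\}$ is contractible in $M$ exactly when $c_+=c_-=0$.
\end{prop}

\begin{proof}
If $\{H\neq0\}$ is contractible in $M$, then $H$ has a zero on every
non--contractible circle. Thus $c_+\le0\le c_-$, and both numbers vanish by
Proposition~\ref{sign}.

Conversely, let $c_+=c_-=0$. By Sard's theorem, any loop in $\{H\ne0\}$ lies in a
set $Z=\{|H|\ge\epsilon\}$, where $\epsilon>0$ and $\pm\epsilon$ are regular
values. The circles of $\partial Z$ are contractible by the definition of
$c_\pm$, so the loop is contractible in $M$ by Proposition~\ref{fill}. Hence the
inclusion of $\{H\neq0\}$ lifts, component by component, to the universal cover
of $M$. This cover is contractible, so the inclusion is null--homotopic.
\end{proof}

Estimate \eqref{main} clearly implies Theorem~\ref{value}. By
Propositions~\ref{sign} and~\ref{cont} it implies Theorem~\ref{dicho} too.

\section{Spreading out Hamiltonian flows}\label{supper}

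We turn to the right half of \eqref{main}.

\begin{thm}\label{upper}
For all $t\ge0$,
\[ r_H(t)\le t\,(c_+-c_-)+2\area(N). \]
\end{thm}

The part of $H$ above $c_+$ and below $c_-$ is disposed of by the next
proposition (compare \cite{S,KZ}). Only here is the infinite area used.

\begin{prop}\label{discs}
If an autonomous Hamiltonian $F$ is supported in a finite union $X$ of disjoint
closed discs, then $\|\varphi_F^t\|\le2\area(X)$ for all $t\ge0$.
\end{prop}

\begin{proof}
Fix $A>\area(X)$ and an integer $n\ge2$. Equip the rectangle
$R=[0,n]\times[0,A]$ with coordinates $(q,p)$ and the form
$\omega_0=dp\wedge dq$. Let $X'\subset(0,1)\times(0,A)$ be a union of disjoint
closed discs having the same areas as the discs of $X$.

1) \emph{There is a symplectic embedding $j:R\to M$ with $j(X')=X$.} This is
Moser's argument \cite{M}. Take an orientation--preserving embedding
$j_0:R\to M$ which maps each disc of $X'$ onto the corresponding disc of $X$.
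Since $M\setminus j_0(R)$ has infinite area, $(j_0)_*\omega_0$ extends to an area
form $\omega'$ on $M$ such that $\omega'-\omega$ has compact support and integral
zero. Thus $\omega'-\omega=d\beta$ with $\beta$ compactly supported. By Stokes'
theorem $\beta$ has integral zero over each circle of $\partial X$. Subtracting
the differential of a compactly supported function, we may therefore assume that
$\beta$ vanishes on vectors tangent to $\partial X$. Then the vector field $Y_s$
defined by $\iota_{Y_s}(\omega+s\,d\beta)=-\beta$, $0\le s\le1$, is tangent to
$\partial X$. Its time--1--map $\psi$ preserves $X$ and satisfies
$\psi^*\omega'=\omega$. Put $j=\psi^{-1}\circ j_0$.

2) The Hamiltonian $p$ generates the translations $(q,p)\mapsto(q+s,p)$. Multiply
it by a cut--off function with values in $[0,1]$, supported in the interior of
$R$ and equal to 1 near the set swept out by $X'$ for $0\le s\le n-1$.
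Transplanting the product to $M$ by $j$ and taking the time--1--map, we obtain a
Hamiltonian diffeomorphism $g$ such that $\|g\|\le A$ and the sets
$X,g(X),\dots,g^{n-1}(X)$ are pairwise disjoint.

3) Put $F_i=F\circ g^{-i}$ and
\[ \bar F=\frac1n\sum_{i=0}^{n-1}F_i,\qquad
U=\frac1n\sum_{i=0}^{n-2}(n-1-i)\,F_i . \]
Then $F=U-U\circ g^{-1}+\bar F$. The three terms are linear combinations of
$F_0,\dots,F_{n-1}$, which have disjoint supports. So their flows commute, and
\[ \varphi_F^t=(\varphi_U^t\,g\,\varphi_U^{-t})\,g^{-1}\,\varphi_{\bar F}^t . \]
Disjointness of the supports also gives $\osc\bar F=\frac1n\osc F$. Consequently
$\|\varphi_F^t\|\le2A+\frac tn\osc F$. Now let $n\to\infty$ and $A\to\area(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Given $\epsilon>0$, pick regular values $a\in(c_--\epsilon,c_-)$ and
$b\in(c_+,c_++\epsilon)$ of $H$. Since $a<0<b$, the set
$Z=\{H\le a\}\cup\{H\ge b\}$ is a compact subsurface of $N$. Its boundary circles
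are contractible by the definition of $c_\pm$. Let $X$ be as in
Proposition~\ref{fill}.

Take a smooth function $\rho:\R\to[c_--\epsilon,c_++\epsilon]$ which is the
identity on $[a,b]$, and let $K=\rho\circ H$. Then $H-K$ is supported in $X$.
Both $K$ and $H-K$ are functions of $H$, so
$\varphi_H^t=\varphi_K^t\,\varphi_{H-K}^t$. By Proposition~\ref{discs},
\[ r_H(t)\le t\osc K+2\area(X)\le t\,(c_+-c_-+2\epsilon)+2\area(N). \]
It remains to let $\epsilon\to0$.
\end{proof}

\section{A lower bound on $r_H$ via a saddle point}\label{slower}

The left half of \eqref{main} is all that is still missing.

\begin{thm}\label{lower}
For all $t\ge0$,
\[ r_H(t)\ge t\,(c_+-c_-). \]
\end{thm}

Consider the cylinder $\Sone\times\R$ with coordinates $(q,p)$, the 1--form
$\lambda=p\,dq$ and the area form $d\lambda$. Hamilton's equations read
$\dot q=\partial_pG$, $\dot p=-\partial_qG$. Let $G$ be a Hamiltonian on an open
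subset of the cylinder, whose flow exists for $0\le t\le1$. The action of the
trajectory starting at $x$ is
\[ a_G(x)=\int_0^1(G-p\,\partial_pG)\big(t,\varphi_G^t(x)\big)\,dt . \]
By Cartan's formula, the Lie derivative of $\lambda$ along the Hamiltonian vector
field equals $-d(G_t-p\,\partial_pG_t)$. Integrating along the flow, we get
\begin{equation}\label{da}
da_G=\lambda-(\varphi_G^1)^*\lambda .
\end{equation}

\begin{lemma}\label{chord}
For every compactly supported Hamiltonian $G$ on the cylinder there is a point
$x\in\{p=0\}$ with
\[ \int_0^1\min G_t\,dt\;\le\; a_G(x)\;\le\;\int_0^1\max G_t\,dt . \]
\end{lemma}

We first derive the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{lower}]
Replacing $H$ by $tH$, we may take $t=1$. Let $F$ be any compactly supported
Hamiltonian with $\varphi_F^1=\varphi_H^1$. It is enough to show that
\begin{equation}\label{onesided}
\int_0^1\max F_t\,dt\ge c_+\qquad\text{and}\qquad\int_0^1\min F_t\,dt\le c_- .
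\end{equation}
Note that $\min F_t\le0\le\max F_t$. So, to prove the first inequality, we may
assume that $c_+>0$. Let $c\in(0,c_+)$ be a regular value of $H$. The compact
subsurface $\{H\ge c\}$ contains a non--contractible circle. By
Proposition~\ref{fill} it has a non--contractible boundary circle $L$, and $H=c$
on $L$.

1) \emph{Passing to the cylinder.} Let $\pi:\hat M\to M$ be the covering which
corresponds to the infinite cyclic subgroup of $\pi_1(M)$ generated by $L$. Then
$L$ lifts to a non--contractible circle $\hat L$, and $\hat M$ has global
coordinates $(q,y)\in\Sone\times\R$ with $\hat L=\{y=0\}$. Write
$\pi^*\omega=w\,dy\wedge dq$, where $w$ vanishes nowhere, and replace $y$ by the
coordinate
\[ p=\int_0^y w(q,s)\,ds . \]
This identifies $\hat M$ with an open subset of the cylinder in such a way that
$\pi^*\omega=dp\wedge dq$ and $\hat L=\{p=0\}$.

2) \emph{Computing the action.} The Hamiltonians $\hat F_t=F_t\circ\pi$ and
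$\hat H=H\circ\pi$ generate the lifts of the flows of $F$ and $H$. Choose
$o\in\hat M$ such that $\pi(o)$ lies outside the supports of $H$ and of all
$F_t$. The maps $\varphi_{\hat F}^1$ and $\varphi_{\hat H}^1$ lift the same
diffeomorphism and both fix $o$, so they are equal. By \eqref{da} the function
$a_{\hat F}-a_{\hat H}$ is constant, and it vanishes at $o$. The flow of $\hat H$
preserves $\hat L$, where $\hat H=c$ and $p=0$. Therefore
\[ a_{\hat F}(x)=a_{\hat H}(x)=c\qquad\text{for every }x\in\hat L . \]

3) \emph{Cutting off.} Let $\chi:\hat M\to[0,1]$ be a compactly supported smooth
function which equals 1 near the compact set
$\bigcup_{0\le t\le1}\varphi_{\hat F}^t(\hat L)$. Extend $G=\chi\hat F$ by zero
to the whole cylinder. The trajectories starting on $\hat L$, and their actions,
are the same for $G$ as for $\hat F$. Thus $a_G=c$ on $\{p=0\}$. Moreover,
$\min F_t\le G_t\le\max F_t$. Lemma~\ref{chord} now gives
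\[ \int_0^1\min F_t\,dt\;\le\; c\;\le\;\int_0^1\max F_t\,dt . \]

Letting $c$ tend to $c_+$ through regular values, we obtain the first inequality
in \eqref{onesided}. The second one follows in the same way, with $c\in(c_-,0)$
and the subsurface $\{H\le c\}$.
\end{proof}

Lemma~\ref{chord} rests on the following fact from finite--dimensional calculus.

\begin{lemma}\label{saddle}
Let $Q$ be a non--degenerate indefinite quadratic form on $\R^m$, and let $B$ be
a smooth bounded function with bounded gradient. Then $S=Q+B$ has a critical
value in $[\inf B,\sup B]$.
\end{lemma}

\begin{proof}
Split $\R^m=E_-\oplus E_+$ so that $Q$ is negative definite on $E_-$ and positive
definite on $E_+$, and let $P$ be the projection onto $E_-$ along $E_+$. Then
$S\le\sup B$ on $E_-$ and $S\ge\inf B$ on $E_+$. Take a closed ball
$D\subset E_-$ centred at 0, so large that $S<\inf B$ on $\partial D$.

The flow $\eta_s$ of $-\nabla S$ is complete, since $\nabla S$ grows at most
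linearly. It does not increase $S$, so $\eta_s(\partial D)$ misses $E_+$ for all
$s\ge0$. Thus the maps $P\circ\eta_s:D\to E_-$ have no zeros on $\partial D$, and
for $s=0$ we have the inclusion. By the homotopy invariance of the degree, each
of them has a zero $z_s\in D$. This means that $\eta_s(z_s)\in E_+$, whence
$S(\eta_\sigma(z_s))\ge\inf B$ for $0\le\sigma\le s$. If $z\in D$ is a limit
point of $z_s$ as $s\to\infty$, then
\[ \inf B\le S(\eta_\sigma(z))\le S(z)\le\sup B
\qquad\text{for all }\sigma\ge0 . \]
Hence $\int_0^\infty|\nabla S(\eta_\sigma(z))|^2\,d\sigma$ is finite, and
$\nabla S$ tends to zero along some sequence of points of this forward orbit. The
sequence is bounded, because $Q$ is non--degenerate and $\nabla B$ is bounded.
Any limit point of it is a critical point with value in $[\inf B,\sup B]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{chord}]
Regard $G$ as a function on $[0,1]\times\R^2$ which is periodic in $q$. It is
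bounded, and so are its derivatives. For $n$ points $x_k=(q_k,p_k)\in\R^2$,
$1\le k\le n$, set $q_{n+1}=0$, $p_0=0$ and
\[ Q=\sum_{k=1}^np_k\,(q_k-q_{k+1}),\qquad
B=\frac1n\sum_{k=1}^nG(\tfrac kn,x_k). \]
The form $Q$ is non--degenerate and indefinite, since the $p_k$ and the
$q_k-q_{k+1}$ are linear coordinates on $\R^{2n}$. Let $(x_1,\dots,x_n)$ be a
critical point of $Q+B$ provided by Lemma~\ref{saddle}. It satisfies
\begin{equation}\label{euler}
q_{k+1}-q_k=\tfrac1n\,\partial_pG(\tfrac kn,x_k),\qquad
p_k-p_{k-1}=-\tfrac1n\,\partial_qG(\tfrac kn,x_k)
\end{equation}
for $1\le k\le n$. If we substitute the first equation into $Q$, the bounds on
the critical value become
\begin{equation}\label{sums}
\frac1n\sum_{k=1}^n\min G_{k/n}\;\le\;
\frac1n\sum_{k=1}^n(G-p\,\partial_pG)(\tfrac kn,x_k)\;\le\;
\frac1n\sum_{k=1}^n\max G_{k/n}.
\end{equation}

Let $\gamma_n:[0,1]\to\R^2$ be the broken line with $\gamma_n(k/n)=x_k$ which is
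constant on $[0,1/n]$. By \eqref{euler} and the conditions $q_{n+1}=p_0=0$, the
paths $\gamma_n$ are uniformly Lipschitz and uniformly bounded. By the
Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a path
$\gamma=(q,p)$. Summing the equations \eqref{euler} and passing to the limit in
the resulting Riemann sums, we find
\[ q(t)=-\int_t^1\partial_pG(s,\gamma(s))\,ds,\qquad
p(t)=-\int_0^t\partial_qG(s,\gamma(s))\,ds . \]
So $\gamma$ projects to a trajectory of $G$ on the cylinder, starting at a point
$x\in\{p=0\}$. Along the same subsequence, the three terms in \eqref{sums}
converge to $\int_0^1\min G_t\,dt$, $a_G(x)$ and $\int_0^1\max G_t\,dt$,
respectively. This proves the lemma, and with it \eqref{main} and
Theorems~\ref{dicho} and~\ref{value}.
\end{proof}

\begin{thebibliography}{MVZ}

\bibitem[BK]{BK} M.~Brandenbursky, J.~K\k{e}dra, \emph{The autonomous norm on
$\mathrm{Ham}(\R^{2n})$ is bounded}, Ann. Math. Qu\'ebec 41 (2017), 63--65.

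\bibitem[BIP]{BIP} D.~Burago, S.~Ivanov, L.~Polterovich,
\emph{Conjugation--invariant norms on groups of geometric origin}, Adv. Stud.
Pure Math. 52 (2008), 221--250; arXiv:0710.1412.

\bibitem[C]{C} M.~Chaperon, \emph{Une id\'ee du type ``g\'eod\'esiques
bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris 298 (1984),
293--296.

\bibitem[E]{E} D.~B.~A.~Epstein, \emph{Curves on 2--manifolds and isotopies},
Acta Math. 115 (1966), 83--107.

\bibitem[H]{H} M.~W.~Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem[KZ]{KZ} M.~Khanevsky, F.~Ziltener, \emph{A relative Hofer estimate and
the asymptotic Hofer--Lipschitz constant}, arXiv:1102.4892.

\bibitem[LM]{LM} F.~Lalonde, D.~McDuff, \emph{Hofer's $L^\infty$--geometry:
energy and stability of Hamiltonian flows, part II}, Invent. Math. 122 (1995),
35--69; arXiv:math/9503228.

\bibitem[LS]{LS} F.~Laudenbach, J.--C.~Sikorav, \emph{Persistance d'intersection
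avec la section nulle au cours d'une isotopie hamiltonienne dans un fibr\'e
cotangent}, Invent. Math. 82 (1985), 349--357.

\bibitem[MVZ]{MVZ} A.~Monzner, N.~Vichery, F.~Zapolsky, \emph{Partial
quasi--morphisms and quasi--states on cotangent bundles, and symplectic
homogenization}, arXiv:1111.0287.

\bibitem[MZ]{MZ} A.~Monzner, F.~Zapolsky, \emph{A comparison of symplectic
homogenization and Calabi quasi--states}, arXiv:1008.2449.

\bibitem[M]{M} J.~Moser, \emph{On the volume elements on a manifold}, Trans.
Amer. Math. Soc. 120 (1965), 286--294.

\bibitem[P]{P} L.~Polterovich, \emph{Hofer's diameter and Lagrangian
intersections}, Internat. Math. Res. Notices (1998), 217--223;
arXiv:math/9801054.

\bibitem[PS]{PS} L.~Polterovich, K.~F.~Siburg, \emph{On the asymptotic geometry
of area--preserving maps}, Math. Res. Lett. 7 (2000), 233--243;
arXiv:math/9905054.

\bibitem[R]{R} P.~H.~Rabinowitz, \emph{Minimax Methods in Critical Point Theory
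with Applications to Differential Equations}, CBMS Regional Conf. Ser. in Math.
65, Amer. Math. Soc., 1986.

\bibitem[RS]{RS} J.~Robbin, D.~Salamon, \emph{Phase functions and path
integrals}, in: Symplectic Geometry, London Math. Soc. Lecture Note Ser. 192,
Cambridge Univ. Press, 1993.

\bibitem[S]{S} J.--C.~Sikorav, \emph{Syst\`emes hamiltoniens et topologie
symplectique}, ETS Editrice, Pisa, 1990.

\bibitem[V]{V} C.~Viterbo, \emph{Symplectic topology as the geometry of
generating functions}, Math. Ann. 292 (1992), 685--710.

\end{thebibliography}

\end{document}
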